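# The ∗-Markov equations for projective spaces and their solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every solution of the ∗-Markov equation lies in the orbit of the initial solution, which answers a question of Cotti and Varchenko. For the analogous equation of $\mathbb P^{n-1}$ we characterize that orbit for every $n$. It follows that all exceptional bases of the $GL_n$-equivariant $K$-theory of $\mathbb P^{n-1}$ are related by mutations and rescalings. For $n\neq5,6$, the orbit contains all solutions if and only if $n=3$ or $n$ is a power of two.

## 1. Introduction

### 1.1. ∗-Markov equation

**1.1.1.** By Markov's theorem, the nonzero integer solutions of $a^2+b^2+c^2=abc$ form one orbit of the symmetry group of the equation. G. Cotti and A. Varchenko [CV2] studied the equivariant analog
$$aa^*+bb^*+cc^*-abc=\frac{3s_1s_2-s_1^3}{s_3},\qquad a,b,c\in\mathbb Z[s_1,s_2,s_3^{\pm1}].\tag{1.1}$$
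Here $s_1,s_2,s_3$ are the elementary symmetric functions of $z_1,z_2,z_3$, and $*$ inverts each $z_j$. Evaluation at $z_1=z_2=z_3=1$ gives back the Markov equation.

The *initial solution* is $I=(s_1,s_1/s_3,s_1)$. The *∗-Markov group* $\Gamma_M$ acts on solutions. It is generated by the permutations of $a,b,c$, their multiplications by three units with product $1$, and the involution
$$v_3:(a,b,c)\mapsto(a^*,\,b^*,\,ab-c^*).$$

**1.1.2.** A solution $(f_1^*,f_2,f_3^*)$ is a *reduced polynomial solution* if the $f_i$ are nonconstant polynomials not divisible by $s_3$. Let $(a,b,c)$ be a Markov triple with $0<a,c<b$ and $b\ge6$. By [CV2, Theorems 1.1 and 6.4], exactly one reduced polynomial solution *in the orbit* $\Gamma_MI$ evaluates to $(a,b,c)$. The existence of solutions outside this orbit is left open in [CV2, Section 1.3.2].

**Theorem 1.1.** *Every solution of (1.1) lies in $\Gamma_MI$. Hence a Markov triple with $0<a,c<b$, $b\geq 6$, is the value of exactly one reduced polynomial solution of (1.1).*

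See Section 3.

### 1.2. ∗-Markov equation of rank $n$

**1.2.1.** Our main topic is the same problem for $\mathbb P^{n-1}$, $n\ge2$. Let $R=\mathbb Z[s_1,\dots,s_{n-1},s_n^{\pm1}]$ be the ring of symmetric Laurent polynomials in $z_1,\dots,z_n$. For a matrix $G$ put $(G^\dagger)_{ij}=G_{ji}^*$. The *∗-Markov equation of rank $n$* is
$$\det(G+\lambda G^\dagger)=\prod_{j=1}^n(1+\lambda u_j),\qquad u_j=(-1)^{n-1}\frac{z_j^n}{s_n},\tag{1.2}$$
see [CV1, Section 3]. It is an identity in $\lambda$, and the unknown $G$ is an upper unitriangular $n\times n$ matrix over $R$.

For $n=3$ and $(G_{12},G_{13},G_{23})=(a,b^*,c)$, this is (1.1). For $n=4$ it is the system of three equations in [CV2, Appendix B].

**1.2.2.** The *initial solution* of (1.2) is the unitriangular matrix $B$ with $B_{ij}=s_{j-i}$ for $i<j$. Two solutions are *equivalent* if they are related by mutations and rescalings, which are recalled in Section 2.2. A solution is *normalized* if it is congruent to the identity matrix modulo the ideal $\mathfrak m=(s_1,\dots,s_{n-1})$.

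**Theorem 1.2.** *Let $n\ge 2$ and let $G$ be a solution of (1.2). The following conditions are equivalent:*

1. *$G$ is equivalent to $B$;*
2. *$G=F^\dagger BF$ for some $F\in GL_n(R)$;*
3. *$G$ is normalized.*

See Section 6.2. Whether these conditions hold for every solution depends on $n$.

**Theorem 1.3.** *If $n=3$ or $n$ is a power of two, then every solution of (1.2) is equivalent to $B$. If $n\ge7$ is not a power of two, then (1.2) has a solution not equivalent to $B$.*

See Corollary 3.1 and Theorems 7.4 and 8.1. In particular, the solutions of both systems written in [CV2], for $\mathbb P^2$ and for $\mathbb P^3$, are completely classified. We do not know whether solutions that are not normalized exist for $n=5,6$.

### 1.3. Exceptional bases

**1.3.1.** The Gram matrices of exceptional bases in equivariant $K$-theory are always normalized. So the next theorem has no restriction on $n$.

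**Theorem 1.4.** *For every $n\ge2$, every exceptional basis of $K_0^{GL_n}(\mathbb P^{n-1})$ is obtained from the Beilinson basis $[\mathcal O],\dots,[\mathcal O(n-1)]$ by mutations and rescalings.*

See Section 6.3.

**1.3.2.** In nonequivariant $K$-theory, transitivity up to isometries holds for $\mathbb P^2$ by Markov's theorem, see [Ru], and for $\mathbb P^3$ by the work of D. Nogin [No]. R. Eliseev [El] recently showed that it fails for $\mathbb P^4$ and $\mathbb P^6$. A. Nordskova and M. Van den Bergh [NV] proved transitivity for full exceptional collections on $\mathbb P^3$. In Theorem 1.4 the basis is not assumed to come from an exceptional collection.

A. Polishchuk [Po] raised the transitivity question for torus-equivariant $K$-theory. Theorem 1.4 answers it for bases of Weyl group invariant classes on projective spaces. We do not treat nonsymmetric Laurent polynomials.

**1.3.3.** The specialization $\mathfrak m=0$, at which the Euler form becomes Hermitian and positive, is taken from [Po]. We move from that point to infinity along a real line, on which $G+G^\dagger$ acquires signature $(n-1,1)$. The associated complex hyperbolic spaces degenerate to a tree, as in the work of Morgan and Shalen, Bestvina, and Paulin [MS, Be, Pa]. Markov's descent is then replaced by the shortening of a polygon in that tree.

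### 1.4. Exposition of material

Section 2 contains notation and elementary identities. Section 3 treats $n=3$. In Section 4 we find the linear terms of a normalized solution, and in Section 5 we construct its tree. Theorems 1.2 and 1.4 are proved in Section 6. Powers of two are treated in Section 7, and solutions outside the orbit of $B$ are constructed in Section 8.

## 2. Mutations and the initial solution

### 2.1. Degree

Put $A=\mathbb Z[s_n^{\pm1}]$. For $f\in R=A[s_1,\dots,s_{n-1}]$, let $\deg f$ be its total degree in $s_1,\dots,s_{n-1}$. Thus $\deg s_n=0$, unlike in [CV2]. Since $s_k^*=s_{n-k}/s_n$, where $s_0=1$, the involution preserves the degree and the ideal $\mathfrak m$. The units of $R$ are the elements $\epsilon=\pm s_n^k$, and they satisfy $\epsilon\epsilon^*=1$.

### 2.2. Mutations and reflections

A solution $G$ defines two forms and an operator on $R^n$,
$$\chi(x,y)=x^\dagger Gy,\qquad h(x,y)=x^\dagger(G+G^\dagger)y,\qquad \kappa=G^{-1}G^\dagger .$$
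The operator is characterized by $\chi(x,\kappa y)=\chi(y,x)^*$. It preserves $\chi$, and by (1.2) its eigenvalues are $u_1,\dots,u_n$.

A basis $e_1,\dots,e_n$ is *exceptional* if its Gram matrix $(\chi(e_i,e_j))$ is upper unitriangular. A *rescaling* multiplies the basis vectors by units. A *mutation* is the substitution
$$(e_i,e_{i+1})\mapsto\big(e_{i+1}-\chi(e_i,e_{i+1})\,e_i,\ e_i\big)$$
or its inverse. These operations preserve exceptional bases. The solutions *equivalent* to $G$ are the Gram matrices of the bases obtained by these operations from the standard basis.

**Lemma 2.1.** *Let $G$ be a solution, let $F\in GL_n(R)$, and let $G'=F^\dagger GF$ be upper unitriangular. Then $G'$ is a solution. If $G$ is normalized, then so is $G'$.*

*Proof.* The first claim follows from $(\det F)^*\det F=1$. If $G$ is normalized, then $G'\equiv F^\dagger F$ modulo $\mathfrak m$. A Hermitian unitriangular matrix is the identity. ∎

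An exceptional basis has $h(e_i,e_i)=2$, so the reflections $r_i(x)=x-h(e_i,x)e_i$ preserve $h$. The mutation above sends $(e_i,e_{i+1})$ to $(r_ie_{i+1},e_i)$. On reflections it acts by the *Hurwitz move*
$$(r_i,r_{i+1})\mapsto(r_ir_{i+1}r_i^{-1},\,r_i).$$
The inverse substitution is also called a Hurwitz move. We shall use the classical identity
$$r_1r_2\cdots r_n=-\kappa .\tag{2.1}$$
To check it, use coordinates in the basis $(e_i)$ with Gram matrix $G$, and let $y=r_1\cdots r_nx$. The reflection $r_i$ changes only the $i$-th coordinate. Hence $y_i=-x_i-\sum_{j>i}G_{ij}y_j-\sum_{j<i}G_{ji}^*x_j$, that is, $Gy=-G^\dagger x$.

### 2.3. Block Toeplitz solutions

**Lemma 2.2.** *Let $n=qm$ with $q$ odd. Let $H(\mu)=\sum_{k=0}^mH_k\mu^k$, where the $H_k$ are $q\times q$ matrices over $R$, the matrix $H_0$ is upper unitriangular, and*
$$H_{m-k}=s_nH_k^\dagger,\qquad \det H(\mu)=\prod_{j=1}^n(1+z_j^q\mu).$$
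*Then the block upper triangular matrix $G$ with blocks $H_{j-i}$, $1\le i\le j\le m$, is a solution of (1.2).*

*Proof.* Let $C_\lambda$ be the $m\times m$ matrix with ones on the superdiagonal, with $\lambda/s_n$ in position $(m,1)$, and with zeros elsewhere. Then $G+\lambda G^\dagger=\sum_k C_\lambda^k\otimes H_k$. Diagonalizing $C_\lambda$, we get
$$\det(G+\lambda G^\dagger)=\prod_{\mu^m=\lambda/s_n}\det H(\mu)=\prod_{j=1}^n\Big(1+(-1)^{m-1}\lambda\frac{z_j^n}{s_n}\Big).\tag{2.2}$$
Finally, $m\equiv n$ modulo $2$. ∎

The case $q=1$, $H_k=s_k$, shows that $B$ is a solution. It is clearly normalized.

## 3. Descent for $n=3$

Descent on the degree is familiar for equations of Markov type, see [CKV] and the adaptation of Horowitz's argument in [CV2, Section 12]. Here we have to determine where it stops.

*Proof of Theorem 1.1.* Let $\Theta$ be the right-hand side of (1.1). Since $\Theta\ne\Theta^*$, no coordinate of a solution is zero. In a given $\Gamma_M$-orbit choose a solution $(a,b,c)$ with the least sum of degrees. We may assume that the degrees $d_1,d_2,d_3$ of $a,b,c$ satisfy $d_1\le d_2\le d_3$.

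*Case 1: $d_1\ge1$, $d_3\ge2$.* The terms on the left of (1.1) have degrees $2d_1$, $2d_2$, $2d_3$, $d_1+d_2+d_3$. The largest of these numbers exceeds $3$, so it occurs at least twice. This forces $d_3=d_1+d_2$. Then $c(c^*-ab)=\Theta-aa^*-bb^*$ has degree less than $2d_3$. Hence $v_3$ lowers the sum of degrees, a contradiction.

*Case 2: $d_1=0$.* The left-hand side has degree at most $2d_3$. So $d_3\ge2$ and the terms of degree $2d_3$ cancel. Therefore $d_2=d_3$, and the top homogeneous parts $b_+,c_+$ of $b,c$ satisfy
$$b_+b_+^*+c_+c_+^*=ab_+c_+ .$$
Multiply this equality by its conjugate and put $y=c_+c_+^*/(b_+b_+^*)$. We get $y+y^{-1}=aa^*-2$. The ring $R$ is integrally closed, so $y$ is a unit of $R$. As $y=y^*$ and $a\neq0$, we have $y=1$ and $aa^*=4$. Thus $a$ is twice a unit, and we may assume $a=2$. Adding (1.1) to its conjugate gives
$$8+2(b-c^*)(b-c^*)^*=\Theta+\Theta^*.$$
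The right-hand side has degree $3$, while the left-hand side cannot have odd degree. This is a contradiction.

*Case 3: $d_1=d_2=d_3=1$.* The product of the linear parts of $a,b,c$ is $s_1^3/s_3$. After multiplication by units with product $1$,
$$(a,b,c)=\Big(s_1+\alpha,\ \frac{s_1+\beta}{s_3},\ s_1+\gamma\Big),\qquad \alpha,\beta,\gamma\in A .$$
The coefficient of $s_1^2$ in (1.1) gives $\alpha+\beta+\gamma=0$. The coefficient of $s_1$ gives $\alpha\beta+\beta\gamma+\gamma\alpha=s_3(\alpha+\beta+\gamma)^*=0$. So $\alpha^2+\beta^2+\gamma^2=0$. Evaluating at real $s_3$, we find $\alpha=\beta=\gamma=0$. Thus $(a,b,c)=I$.

The second claim of the theorem now follows from the result of [CV2] quoted in Section 1.1.2. ∎

**Corollary 3.1.** *For $n=3$ every solution of (1.2) is normalized.*

*Proof.* The coordinates of $I$ lie in $\mathfrak m$, and the generators of $\Gamma_M$ preserve this property. ∎

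## 4. Linear terms of a normalized solution

Let $G$ be a normalized solution. Write $G\equiv1+N$ modulo $\mathfrak m^2$, where the entries of $N$ are linear forms in $s_1,\dots,s_{n-1}$ over $A$. Put
$$M=N-N^\dagger=\sum_{k=1}^{n-1}s_kM_k ,$$
with matrices $M_k$ over $A$. For $G=B$ we have $M_k=C^k$, where $C$ is the $n\times n$ matrix $C_{-1}$ of Section 2.3. Note that $C^n=-1/s_n$.

Call a matrix *monomial* if it has exactly one nonzero entry in each row and each column, and these entries are units.

**Lemma 4.1.** *The matrix $M_1$ is monomial, and its permutation is an $n$-cycle. Moreover, $M_1^n=-1/s_n$ and $M_k=M_1^k$.*

*Proof.* We have $\det(G+\lambda G^\dagger)=\det(B+\lambda B^\dagger)$. Put $\lambda=x-1$ and take the terms of degree $n$ in $x,s_1,\dots,s_{n-1}$, which is the lowest degree present. This gives
$$\det\Big(x+\sum s_kM_k\Big)=\det\Big(x+\sum s_kC^k\Big).\tag{4.1}$$
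Hence $\operatorname{tr}M^l=\operatorname{tr}(\sum s_kC^k)^l$ for all $l\ge1$.

For $l=2$ we obtain $\operatorname{tr}(M_kM_{n-k})=-n/s_n$. From $M^\dagger=-M$ we get $M_k^\dagger=-s_nM_{n-k}$. So $\operatorname{tr}(M_kM_k^\dagger)=n$. The constant term of this Laurent polynomial in $s_n$ is the sum of the squares of all integer coefficients of all entries of $M_k$. Also $\det M_k=\det C^k\ne0$ by (4.1). Therefore $M_k$ is monomial.

By (4.1), the characteristic polynomial of $M_1$ is $x^n+1/s_n$. Thus $M_1^n=-1/s_n$. This polynomial is irreducible over $\mathbb Q(s_n)$, so the permutation of $M_1$ is an $n$-cycle.

For $2\le k<n$, the coefficient of $s_1^{n-k}s_k$ in $\operatorname{tr}M^{n-k+1}$ gives $\operatorname{tr}(M_1^{n-k}M_k)=-n/s_n$. So the monomial matrix $M_1^{-k}M_k$ has trace $n$, and it must be the identity. ∎

**Corollary 4.2.** *We have $\deg G_{ij}\ge1$ for all $i<j$.*

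*Proof.* By Lemma 4.1, each off-diagonal entry of $M$ is a unit times one of $s_1,\dots,s_{n-1}$. ∎

A similar nonvanishing modulo $p^2$, for the standard orbit in $K_0(\mathbb P^{p-1})$, appears in [El].

**Lemma 4.3.** *If $\deg G_{ij}\le1$ for all $i<j$, then $G$ is a rescaling of $B$.*

*Proof.* Here $G=1+N$, and $N$, $-N^\dagger$ are the upper and lower triangular parts of $M$. The coefficient of $s_1^n$ in $\det(G+\lambda G^\dagger)$ is therefore $(-\lambda)^l\det M_1$, where $l$ is the number of nonzero entries of $M_1$ below the diagonal. Comparison with $B$ gives $l=1$.

That entry lies in the last row. The nonzero entries of the other rows lie above the diagonal and in distinct columns. So they occupy the positions $(i,i+1)$. A rescaling conjugates $M_1$ by a diagonal matrix of units, so we can make these entries equal to $1$. Now $M_1^n=-1/s_n$ gives $M_1=C$. Hence $M_k=C^k$ and $G=B$. ∎

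## 5. Tree of a normalized solution

In this section $G$ is a normalized solution.

### 5.1. Signature along a line

**Lemma 5.1.** *There is a ring embedding $R\to\mathbb C[t]$ with the following properties. It preserves degrees, it turns $*$ into complex conjugation of the coefficients, and the Hermitian matrix $(G+G^\dagger)(t)$ has signature $(n-1,1)$ for all large real $t$.*

*Proof.* Let
$$\Sigma=\{\sigma\in\mathbb C^n\ :\ |\sigma_n|=1,\ \ \bar\sigma_k=\sigma_{n-k}/\sigma_n\ \text{ for }0<k<n\}.$$
This is a real vector bundle over a circle, hence a connected real analytic manifold. It contains the values of $(s_1,\dots,s_n)$ on the torus $|z_1|=\dots=|z_n|=1$. So every nonzero element of $R$ vanishes on a nowhere dense subset of $\Sigma$. By Baire's theorem, the points whose coordinates are algebraically independent over $\mathbb Q$ are dense in $\Sigma$.

Choose such a point $\sigma$ close to $(-1,\dots,-1,1)$. Send $s_n\mapsto\sigma_n$ and $s_k\mapsto\sigma_kt$ for $k<n$. The first two properties hold. By (2.2) for $B$,
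$$\det(G+G^\dagger)(t)=\prod_{\mu^n=1/\sigma_n}(2+l_\mu t),\qquad l_\mu=\sum_{k=1}^{n-1}\sigma_k\mu^k\in\mathbb R .$$
At $(-1,\dots,-1,1)$ one of the numbers $l_\mu$ equals $1-n$, and the others equal $1$. Thus for our $\sigma$ the determinant has exactly one positive root, and that root is simple. Since $G$ is normalized, $(G+G^\dagger)(0)$ is positive definite. At the root the kernel is one-dimensional and the determinant changes sign. So exactly one eigenvalue becomes negative. ∎

### 5.2. Construction of the tree

We use three standard facts.

**(F1)** The negative lines of a Hermitian form $h$ of signature $(n-1,1)$ form the complex hyperbolic space, with metric $\rho$ given by
$$\cosh^2\rho(x,y)=\frac{h(x,y)h(y,x)}{h(x,x)h(y,y)}.$$
This space is CAT$(-1)$. In particular, there is an absolute constant $c$ such that
$$\rho(x,y)+\rho(v,w)\le\max\{\rho(x,v)+\rho(y,w),\ \rho(x,w)+\rho(y,v)\}+c\tag{5.1}$$
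for any four points [BH, II.10 and III.H.1].

**(F2)** Let a metric space have distances in $\frac12\mathbb Z$ and satisfy (5.1) with $c=0$. Then it embeds isometrically in the vertex set of a simplicial tree with edges of length $\frac14$, and the action of its isometry group extends to that tree [Ch, Chapter 2, Theorem 4.4].

**(F3)** Let $g$ be an automorphism of a simplicial tree which inverts no edge. Let $\ell(g)$ be the minimum of $d(x,gx)$ over all vertices. Then $\ell(g)=\lim_{k\to\infty}d(x,g^kx)/k$ for every vertex $x$ [Se, I.6.4].

Fix an embedding as in Lemma 5.1 and extend $h$ to $\mathbb C(t)^n$. Let $\mathcal U$ be the unitary group of $h$. Call a vector $x\in\mathbb C(t)^n$ *negative* if $h(x,x)<0$ for all large real $t$. Diagonalizing $h$, we see that negative vectors exist.

For negative $x,y$ and large $t$, let $\rho_t(x,y)$ be the distance between $x(t)$ and $y(t)$ in the hyperbolic space of $h(t)$. Put
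$$d(x,y)=\lim_{t\to+\infty}\frac{\rho_t(x,y)}{\log t}=\frac12\deg\frac{h(x,y)h(y,x)}{h(x,x)h(y,y)} .$$
Here the degree of a rational function is its order of growth at infinity.

The function $d$ is a $\mathcal U$-invariant pseudometric with values in $\frac12\mathbb Z$. It satisfies (5.1) with $c=0$. We identify vectors at distance zero and apply (F2). The result is a tree $T$ with an action of $\mathcal U$. Any two negative vectors are an even number of edges apart. So $\mathcal U$ preserves the two-coloring of the vertices and inverts no edge.

### 5.3. Degrees and distances

Let $\deg g$ denote the largest degree of an entry of a matrix $g$.

**Lemma 5.2.** *For $g\in\mathcal U$ we have $\ell(g)=\lim_{k\to\infty}\deg(g^k)/k$.*

*Proof.* Choose an orthogonal basis of $\mathbb C(t)^n$ whose last vector $x$ is negative. For large $t$, scale its vectors to have squares $\pm1$. In this basis $g(t)$ is a matrix of $U(n-1,1)$. The largest absolute value of an entry of such a matrix is attained in position $(n,n)$, and here it equals $\cosh\rho_t(x,gx)$. The change of basis and its inverse grow at most polynomially in $t$. Hence $|d(x,gx)-\deg g|$ is bounded independently of $g$. Apply this to $g^k$ and use (F3). ∎

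**Lemma 5.3.** *Let $e_1,\dots,e_n$ be an exceptional basis of $(R^n,\chi)$, with Gram matrix $G'$ and reflections $r_1,\dots,r_n$.*

1. *Each $r_i$ fixes a vertex of $T$.*
2. *$\ell(r_1\cdots r_n)\le n$.*
3. *If $i<j$ and the vertices $x_i,x_j$ are fixed by $r_i,r_j$ respectively, then $d(x_i,x_j)\ge\deg G'_{ij}\ge1$.*

*Proof.* If $x$ is negative, then $x-\frac12h(e_i,x)e_i$ is negative and is fixed by $r_i$. This proves (1).

The coefficients of $\det(1+\lambda\kappa)=\det(B+\lambda B^\dagger)$ have degree at most $n$. By the Cayley–Hamilton theorem, $\deg\kappa^k\le nk+O(1)$. Now (2) follows from (2.1) and Lemma 5.2.

By Lemma 2.1 and Corollary 4.2, we have $\deg G'_{ij}\ge1$. The operator $r_ir_j$ preserves the plane spanned by $e_i,e_j$. On that plane it has determinant $1$ and trace $G'_{ij}(G'_{ij})^*-2$. So the trace of its $k$-th power on the plane has degree $2k\deg G'_{ij}$. By Lemma 5.2,
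$$2\deg G'_{ij}\le\ell(r_ir_j)\le d(x_j,r_ir_jx_j)=d(x_j,r_ix_j)\le2d(x_i,x_j).$$
This proves (3). ∎

## 6. Orbit of the initial solution

### 6.1. Two lemmas on trees

The first lemma is a variant, for trees, of Artin's cancellation argument for braids [Ar]. See [We] for the related Nielsen method, and [NV] for Hurwitz moves in a free group applied to exceptional collections.

**Lemma 6.1.** *Let a group act on a simplicial tree $T$ with edges of equal length. Let $g_1,\dots,g_n$ be elements each of which fixes a vertex. Assume that in every tuple obtained from $(g_1,\dots,g_n)$ by Hurwitz moves, no two members fix a common vertex. Let $o$ be a vertex and $g=g_1\cdots g_n$. Then, after suitable Hurwitz moves, there are vertices $x_i$ fixed by $g_i$ such that*
$$d(o,x_1)+d(x_1,x_2)+\dots+d(x_{n-1},x_n)+d(x_n,o)=d(o,go).\tag{6.1}$$

*Proof.* Hurwitz moves preserve $g$. Choose the tuple and the fixed vertices so that the left-hand side $S$ of (6.1) is minimal. Put $x_0=x_{n+1}=o$. The segments
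$$g_1\cdots g_i\,[x_i,x_{i+1}],\qquad i=0,\dots,n,$$
form a path of length $S$ from $o$ to $go$. By assumption, only the first and the last of them can be single points.

Suppose that this path is not a geodesic. Then it backtracks at a junction. So for some $1\le i\le n$ we have $x_{i\pm1}\ne x_i$, and the segments $[x_i,x_{i-1}]$ and $g_i[x_i,x_{i+1}]$ start with the same edge. In particular,
$$d(x_{i-1},g_ix_{i+1})<d(x_{i-1},x_i)+d(x_i,x_{i+1}).\tag{6.2}$$
Let $T_\pm$ be the component of $T\setminus\{x_i\}$ containing $x_{i\pm1}$.

Assume $o\notin T_+$. Let $j$ be the largest index such that $x_{i+1},\dots,x_j\in T_+$. Then $j\le n$ and $x_i\in[x_j,x_{j+1}]$. Make the substitutions
$$(g_i,\dots,g_j)\mapsto(g_ig_{i+1}g_i^{-1},\dots,g_ig_jg_i^{-1},g_i),\qquad (x_i,\dots,x_j)\mapsto(g_ix_{i+1},\dots,g_ix_j,x_i).$$
The first is a composition of Hurwitz moves. We have $d(g_ix_j,x_i)+d(x_i,x_{j+1})=d(x_j,x_{j+1})$. So the only change in $S$ is that the right-hand side of (6.2) is replaced by the left-hand side. This contradicts minimality.

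Assume $o\notin T_-$. Let $j\ge1$ be the smallest index such that $x_j,\dots,x_{i-1}\in T_-$. The substitutions
$$(g_j,\dots,g_i)\mapsto(g_i,g_i^{-1}g_jg_i,\dots,g_i^{-1}g_{i-1}g_i),\qquad (x_j,\dots,x_i)\mapsto(x_i,g_i^{-1}x_j,\dots,g_i^{-1}x_{i-1})$$
lower $S$ in the same way.

In the remaining case $T_+=T_-$. Then $g_i$ fixes the edge going from $x_i$ into this component. Moving $x_i$ to the other end of that edge lowers $S$, again a contradiction. Hence the path is a geodesic. ∎

**Lemma 6.2.** *Let $x_1,\dots,x_n$ be points of a tree such that $d(x_i,x_j)\ge1$ for $i\neq j$ and*
$$d(x_1,x_2)+\dots+d(x_{n-1},x_n)+d(x_n,x_1)\le n.$$
*Then $d(x_i,x_j)=1$ for all $i\ne j$.*

*Proof.* Let $Y$ be the subtree spanned by the points. The closed polygon covers each edge of $Y$ at least twice, so $Y$ has total length at most $n/2$.

Let $Y_k\subset Y$ be the open ball of radius $1/2$ around $x_k$. These balls are disjoint, and $Y_k$ contains the initial part of length $1/2$ of each segment $[x_k,x_i]$, $i\ne k$. Hence $Y_k$ coincides with each of these initial parts, and the balls cover $Y$ up to a set of length zero.

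For distinct $i,j,k$, both $[x_k,x_i]$ and $[x_k,x_j]$ begin with $Y_k$. So $Y_k$ does not meet $[x_i,x_j]$. Therefore the length of $[x_i,x_j]$ is at most that of $Y_i\cup Y_j$, which is $1$. ∎

### 6.2. Proof of Theorem 1.2

The implication (1)⇒(2) is clear, and (2)⇒(3) follows from Lemma 2.1.

Let $G$ be normalized, let $T$ be its tree, and let $r_1,\dots,r_n$ be the reflections of the standard basis. Every tuple obtained from them by Hurwitz moves is the tuple of reflections of a mutated basis. By parts (1) and (3) of Lemma 5.3, the assumptions of Lemma 6.1 hold. By part (2), there is a vertex $o$ with $d(o,r_1\cdots r_no)\le n$.

Lemma 6.1 gives a mutated basis, with Gram matrix $G'$, and vertices $x_1,\dots,x_n$ fixed by its reflections. By (6.1) and the triangle inequality, the closed polygon $x_1\dots x_n$ has perimeter at most $n$. Part (3) of Lemma 5.3 and Lemma 6.2 now give
$$\deg G'_{ij}\le d(x_i,x_j)=1,\qquad i<j.$$
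By Lemma 4.3, $G'$ is a rescaling of $B$. ∎

### 6.3. Proof of Theorem 1.4

We recall the standard description of $K=K_0^{GL_n}(\mathbb P^{n-1})$ with its equivariant Euler form $\chi$, cf. [CV1]. For $X=[\mathcal O(-1)]$ we have $K=R[X]/\prod_j(X-z_j)$. The substitution $X\mapsto z_1$ identifies $K$ with the ring of Laurent polynomials symmetric in $z_2,\dots,z_n$. So the units of $K$ are the elements $\pm s_n^bX^a$.

The Beilinson basis is $\mathcal E=(1,X^{-1},\dots,X^{1-n})$. The $(i,j)$ entry of its Gram matrix, for $i<j$, is the complete symmetric polynomial of degree $j-i$ in $z_1^{-1},\dots,z_n^{-1}$. It lies in $\mathfrak m$ because $0<j-i<n$. By Serre duality, $\kappa$ is multiplication by $(-1)^{n-1}X^n/s_n$. Thus the Gram matrix of $\mathcal E$ is a normalized solution of (1.2).

By Lemma 2.1 and Theorem 1.2, mutations and rescalings bring any exceptional basis to a basis with the same Gram matrix as $\mathcal E$. Such a basis is $F\mathcal E$ for an isometry $F$ of $\chi$.

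An isometry commutes with $\kappa$. The element $u_1$ has $n$ distinct conjugates, so it generates the fraction field of $K$ over that of $R$. Hence $F$ is multiplication by a unit of $K$. After rescaling, our basis is $X^a\mathcal E$ for some $a\in\mathbb Z$.

By (2.1), $r_1\cdots r_{n-1}e_n=\kappa e_n$. So mutating the last vector of a basis to the first place gives $(\kappa e_n,e_1,\dots,e_{n-1})$. Up to rescaling, this turns $X^a\mathcal E$ into $X^{a+1}\mathcal E$. Therefore all the bases $X^a\mathcal E$ are obtained from $\mathcal E$. ∎

## 7. Powers of two

### 7.1. Spectral projectors and their signs

Let $G$ be any solution of (1.2). The spectral projectors of $\kappa$,
$$\Pi_i=\prod_{j\ne i}\frac{\kappa-u_j}{u_i-u_j},$$
are rational in $z_1,\dots,z_n$. The poles of $\Pi_i$ are at most simple and lie on the divisors $z_j=\zeta z_i$, where $j\ne i$ and $\zeta^n=1$. Call $\zeta$ *singular* if $\Pi_i$ has a pole along $z_j=\zeta z_i$. Since the entries of $G$ are symmetric, this property does not depend on the pair $(i,j)$.

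We pull everything back to $\mathbb R^n$ by $z_j=e^{\sqrt{-1}\theta_j}$, so that $*$ becomes complex conjugation. The divisors above become a locally finite family of hyperplanes, which we call *walls*. Choose real analytic square roots $u_i^{1/2}$ on $\mathbb R^n$ and put
$$W_i=u_i^{1/2}\,G\,\Pi_i .$$
The operator $\kappa$ preserves $\chi$ and $|u_i|=1$, so its eigenvectors with different eigenvalues are $\chi$-orthogonal. Hence $G\Pi_i=\Pi_i^\dagger G\Pi_i$ and
$$(G\Pi_i)^\dagger=\Pi_i^\dagger G\kappa\Pi_i=u_i\,G\Pi_i .$$
Thus $W_i$ is Hermitian of rank one wherever $\Pi_i$ is regular. There its trace is real and nonzero, so $\epsilon_i=\operatorname{sign}\operatorname{tr}W_i$ is locally constant. In particular, $\epsilon_i$ can change only across a wall $z_j=\zeta z_i$ with $\zeta$ singular.

**Lemma 7.1.** *Let $L$ be a wall on which $z_j=\zeta z_i$, with $\zeta$ singular. Let $p\in L$ lie on no other wall. Then near $p$ the sign $\epsilon_i$ changes across $L$, and $\epsilon_i\epsilon_j$ equals a constant depending only on $L$.*

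*Proof.* Let $f$ be a real affine function defining $L$. Take a ball around $p$ which meets no other wall. The signs $\epsilon_i,\epsilon_j$ are constant on each of its halves.

The matrix $fW_i$ is analytic in the ball and is Hermitian of rank at most one. An open piece of $L$ is Zariski dense in the divisor $z_j=\zeta z_i$. So $fW_i\neq0$ at some point $p'\in L$ of the ball. Then $\operatorname{tr}(fW_i)\neq0$ at $p'$, and $\epsilon_i$ changes sign together with $f$.

The sum $\Pi_i+\Pi_j=1-\sum_{k\ne i,j}\Pi_k$ is regular in the ball. Hence at $p'$ we have $fW_j=-(u_j^{1/2}/u_i^{1/2})\,fW_i$. The ratio $u_j^{1/2}/u_i^{1/2}$ is a constant $\pm1$ on $L$. This proves the second claim. ∎

### 7.2. Singular roots of unity

**Lemma 7.2.** *Let $n\ge3$. If $\zeta$ and $\eta$ are singular, then $\zeta\eta$ is singular.*

*Proof.* A generic point with $z_2=\zeta z_1$ and $z_3=\eta z_2$ lies on exactly three walls. They are $L_{12}$, $L_{23}$, $L_{13}$, on which $z_2=\zeta z_1$, $z_3=\eta z_2$, $z_3=\zeta\eta z_1$ respectively. These walls meet in codimension two.

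Go around their intersection along a small half-circle with both ends on $L_{12}$. It crosses each of $L_{23}$ and $L_{13}$ once. By Lemma 7.1, the product $\epsilon_1\epsilon_2$ is the same near the two ends. At $L_{23}$ the sign $\epsilon_2$ changes and $\epsilon_1$ does not. At $L_{13}$ the sign $\epsilon_2$ does not change. So $\epsilon_1$ changes at $L_{13}$, and $\zeta\eta$ is singular. ∎

**Lemma 7.3.** *If $n$ is even, then $-1$ is not singular.*

*Proof.* Take a point $p$ at which $z=(1,-1,y_1,\bar y_1,\dots,y_{n/2-1},\bar y_{n/2-1})$, with generic $y_k$ on the unit circle. There $s_n=-1$ and $u_j=z_j^n$. Thus $u_1=u_2=1$, and $p$ lies on exactly one wall.

All $s_k$ are real at $p$, so $G(p)$ is real. The matrix $G(\kappa-1)=G^\dagger-G$ is then skew-symmetric of even size at $p$. Its kernel is nonzero and of even dimension. So $\kappa(p)$ is the identity on its two-dimensional generalized eigenspace for the eigenvalue $1$.

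Consequently the matrix
$$(u_1-u_2)\Pi_1=(\kappa-u_2)(\Pi_1+\Pi_2),$$
which is analytic near $p$, vanishes at $p$. On a line through $p$ transversal to the wall, $u_1-u_2$ has a simple zero. So the restriction of $\Pi_1$ to this line extends continuously to $p$, as a projector of rank one. Hence $\epsilon_1$ does not change across the wall. By Lemma 7.1, $-1$ is not singular. ∎

**Theorem 7.4.** *If $n$ is a power of two, then every solution of (1.2) is normalized.*

*Proof.* Every $n$-th root of unity $\zeta\neq1$ has a power equal to $-1$. By Lemmas 7.2 and 7.3, it is not singular. (For $n=2$, Lemma 7.3 suffices.) So all $\Pi_i$ are regular wherever $z_1,\dots,z_n$ are distinct.

If $s_1=\dots=s_{n-1}=0$, then the $z_j$ are the distinct roots of $z^n=(-1)^{n-1}s_n$, and all $u_j$ equal $1$. At such a point $\kappa=\sum u_i\Pi_i=1$. Thus $G=G^\dagger$ there, and $G$ is the identity matrix. ∎

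## 8. Solutions outside the orbit of the initial solution

**Theorem 8.1.** *If $n\ge7$ is not a power of two, then (1.2) has a solution with an entry equal to $-2$. This solution is not normalized.*

Write $n=qm$ with $q=2k+1\ge3$, and put $\nu=km$. Then $\nu\ge n/3$, so $\nu\ge3$. Extend $*$ to $R[\mu^{\pm1}]$ by $\mu^*=\mu^{-1}$. Put
$$\tau=s_n\mu^m,\qquad P=\prod_{j=1}^n(1+z_j^q\mu),$$
and write $\widetilde Z=\tau Z^\dagger$ for any matrix $Z$. By Lemma 2.2, it suffices to find a $q\times q$ matrix $H$ over $R[\mu]$ such that $\widetilde H=H$, $\det H=P$, and $H(0)$ is upper unitriangular with an entry $-2$.

We first build a block of size $2k$ which does not depend on $s_1,\dots,s_{n-1}$, and then add one row and one column. The block has an isotropic sublattice of half rank, like the Seifert matrix of an algebraically slice knot [Le].

### 8.1. Block of size $2k$

Put $\varepsilon=-(-s_n)^k$ and
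$$Q=(1-\mu^2)(1+\varepsilon\mu^{\nu-2})+\mu,\qquad Q'=(-\tau)^kQ^* .$$
We have $Q-Q'=\mu(1+\varepsilon\mu^{\nu-2})$, and hence
$$\mu Q-(1-\mu^2)(Q-Q')=\mu^2 .\tag{8.1}$$
So $Q$ and $Q'$ generate the unit ideal of $R[\mu^{\pm1}]$.

Since $\nu\ge3$, the polynomial $Q$ has constant term $1$ and leading term $(-\tau)^k$. Consider the polynomials $\mu^j(1-\tau)^i$ with $1\le j\le m$, $i\ge0$ and $im+j<\nu$. Their leading coefficients are units, so they form a basis of the $A$-span of $\mu,\dots,\mu^{\nu-1}$. Thus
$$Q=(1-\tau)^k+\sum_{i=0}^{k-1}c_i\,(1-\tau)^i,\qquad c_i\in\mu A[\mu],\quad \deg_\mu c_i\le m,\quad\deg_\mu c_{k-1}<m .$$

Let $J$ be the $k\times k$ companion matrix with ones on the superdiagonal and last row $(-c_0,\dots,-c_{k-1})$. Put $L=J-(1-\tau)$. Then
$$\det L=(-1)^kQ,\qquad\det\widetilde L=Q',\qquad(\operatorname{adj}L)_{1k}=\pm1 .\tag{8.2}$$
The matrices $L$ and $\widetilde L$ are polynomial in $\mu$. The conditions on the $c_i$ show that $-L(0)$ and $U:=\widetilde L(0)$ are upper unitriangular. Define the block matrices
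$$D=\begin{pmatrix}U+\widetilde U&L\\ \widetilde L&0\end{pmatrix},\qquad E=\begin{pmatrix}1&-1\\0&1\end{pmatrix}.$$
Then $\widetilde D=D$, $\det D=QQ'$, and
$$(E^\dagger DE)(0)=\begin{pmatrix}U&L(0)-U\\0&-L(0)\end{pmatrix}.\tag{8.3}$$
The matrix (8.3) is upper unitriangular, and its $(1,k+1)$ entry is $-2$.

### 8.2. Last row and column

For a column $w\in R[\mu^{\pm1}]^{2k}$ put $\Phi(w)=\widetilde w\,(\operatorname{adj}D)\,w$. Using $D^\dagger=\tau^{-1}D$, we find
$$\Phi(w)=\tau^q\,\Phi(w)^*,\qquad P=\tau^qP^*,\qquad QQ'=\tau^{2k}(QQ')^* .\tag{8.4}$$

**Lemma 8.2.** *There is a column $w\in R[\mu]^{2k}$ with $\deg_\mu w<m$ such that $QQ'$ divides $P+\Phi(w)$ in $R[\mu^{\pm1}]$.*

*Proof.* The upper left block of $\operatorname{adj}D$ is zero. Its upper right block is $Q\operatorname{adj}\widetilde L$, and its lower left block is $(-1)^kQ'\operatorname{adj}L$.

Let $w$ have $k$-th coordinate $\xi$, $(k+1)$-st coordinate $1$, and other coordinates zero. By (8.2),
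$$\Phi(w)\equiv\pm\tau Q'\xi+\Phi_0\pmod Q,$$
where $\Phi_0$ does not depend on $\xi$. By (8.1), $Q'$ is invertible modulo $Q$. So we can choose $\xi\in R[\mu^{\pm1}]$ such that $Q$ divides $P+\Phi(w)$. By (8.4), $Q'$ divides it as well. By (8.1), so does $QQ'$.

Replacing $w$ by $w+Dy$, with $y\in R[\mu^{\pm1}]^{2k}$, does not change $\Phi(w)$ modulo $\det D=QQ'$. The matrix $D$ has degree $m$ in $\mu$. Its coefficients of $\mu^0$ and $\mu^m$ are invertible over $R$, by (8.3) and $\widetilde D=D$. So such replacements remove from $w$ all negative powers of $\mu$ and all powers $\mu^j$ with $j\ge m$. ∎

*Proof of Theorem 8.1.* Take $w$ from Lemma 8.2 and put $\delta=(P+\Phi(w))/(QQ')$. The row $\widetilde w$ is polynomial in $\mu$ and vanishes at $\mu=0$. So the numerator and the denominator of $\delta$ are polynomials with constant term $1$. Hence $\delta\in R[\mu]$ and $\delta(0)=1$. By (8.4), $\widetilde\delta=\delta$. Put
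$$H=\begin{pmatrix}E^\dagger DE&E^\dagger w\\ \widetilde wE&\delta\end{pmatrix}.$$
Then $\widetilde H=H$ and $\det H=\delta\,QQ'-\Phi(w)=P$. By (8.3), the matrix $H(0)$ is upper unitriangular and has an entry $-2$. ∎

Theorem 1.3 follows from Theorem 1.2, Corollary 3.1, and Theorems 7.4 and 8.1.
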